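\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of capillary half-plane rigidity]{A short proof of half-plane rigidity for the capillary overdetermined problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian and Sicbaldi proved a rigidity theorem for the problem
\[
\dv\Big(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big)+f(u)=0,\quad u>0\ \text{ in }\Omega,
\qquad u=0,\quad \pp_\nu u=\kappa\neq0\ \text{ on }\pp\Omega,
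\]
in a planar $C^1$ domain with unbounded connected boundary: if $u$ and $\nabla u$ are bounded and $f$ has a primitive $F\le 0$ with $F(0)\ge(1+\kappa^2)^{-1/2}-1$, then $\Omega$ is a half-plane and $u$ is one-dimensional. We give a short proof under the same hypotheses. It uses an integration by parts, a monotone map obtained from the stress tensor, and an explicit radial subsolution. The only result on elliptic equations that we quote is the interior H\"older estimate for the gradient in two variables.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec1}

A liquid at rest in a large pool climbs a vertical wall and meets it at a fixed angle. Under gravity, the mean curvature of its free surface is an affine function of the height (see \cite{Finn}). In general the contact line is not horizontal. Requiring it to be horizontal adds a second boundary condition, and one expects that very few walls allow this. If we measure the height downwards from the contact line and admit forces other than gravity, we arrive at the \emph{general capillary overdetermined problem}
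\begin{equation}\label{P}
\begin{cases}
\dv\Big(\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big)+f(u)=0 & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\pp\Omega,\\
\pp_\nu u=\kappa & \text{on }\pp\Omega.
\end{cases}
\end{equation}
Here $\nu$ is the exterior unit normal and $\kappa$ is a constant.

\medskip

Among smooth bounded domains only balls carry a solution, by Serrin's theorem \cite{Serrin}. In unbounded domains most of the work concerns the semilinear equation $\Delta u+f(u)=0$ with the same boundary conditions, following a conjecture of Berestycki, Caffarelli and Nirenberg \cite{BCN}. For that equation, Ros, Ruiz and Sicbaldi \cite{RRS} showed that a planar domain with unbounded connected boundary must be a half-plane if it carries a bounded positive solution with $\kappa\ne0$. For epigraphs see also Wang and Wei \cite{WW}. More recently, Lai \cite{Lai} obtained half-plane rigidity for maximal graphs in Minkowski space by means of a conformal parametrization.

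\medskip

The corresponding result for \eqref{P} is the main theorem of Lian and Sicbaldi \cite{LS}. A solution is called \emph{parallel} if it is a function of $a\cdot x$ for some unit vector $a$.

\begin{theorem}[Lian--Sicbaldi]\label{main}
Let $\Omega\subset\R^2$ be a $C^1$ domain with $\pp\Omega$ unbounded and connected, let $f\in C^1(\R)$, and let $\kappa\neq0$. Assume that $f$ has a primitive $F$ satisfying
\begin{equation}\label{hypF}
F\le0\ \text{ in }\R,\qquad F(0)\ge(1+\kappa^2)^{-1/2}-1.
\end{equation}
If \eqref{P} has a solution $u\in C^3(\Omega)\cap C^1(\overline\Omega)$ with $u$ and $|\nabla u|$ bounded, then $\Omega$ is a half-plane and $u$ is parallel.
\end{theorem}

The proof in \cite{LS} starts from a gradient estimate of Modica type \cite{Modica}. As in Ruiz, Sicbaldi and Wu \cite{RSW}, this is obtained from the maximum principle and a blow-up at the boundary. Free boundary regularity, a second blow-up and Cui's classification of capillary minimal graphs then bound the curvature of $\pp\Omega$. This bound allows one to translate $u$ to infinity and obtain a parallel solution. Finally, radial solutions in large balls are built from a regularized variational problem, shown to be positive by a Pohozaev identity, and slid under $u$.

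\medskip

The purpose of this paper is to give a shorter proof. We show directly that an explicit function $\Psi(u)$ of the solution equals the distance $d$ to the complement of $\Omega$. There are three ingredients.
\begin{enumerate}
\item[i)] In the plane, the Modica function is conjugate to the angle of $\nabla u$. The Modica type estimate then follows from one integration by parts, and it gives $\Psi(u)\le d$.
\item[ii)] The stress tensor, rotated by a right angle, is the differential of a map $\xi$. The boundary conditions let us take $\xi=0$ outside $\Omega$, and the Modica type estimate makes $\xi$ monotone. This shows that $\R^2\setminus\Omega$ is convex and that $\Psi(u)$ is unbounded.
\item[iii)] Sliding a radial subsolution, given by a quadrature, yields $\Psi(u)\ge d$.
\end{enumerate}
We need no regularity of $\pp\Omega$ beyond $C^1$, no blow-up or limit solution, no classification theorem and no existence theory. No result of \cite{LS} is used.

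\medskip

Several of the ideas are known, and we list their sources. The statements of Propositions \ref{modica} and \ref{convex} are contained in \cite{LS}; our proofs are different. The angle of the gradient was used for planar quasilinear equations by Farina \cite{Farina}, and the logarithmic cut-off is familiar from the work on De Giorgi's conjecture \cite{GG}. The map $\xi$ is the gradient of an Airy stress function. For planar semilinear equations, the fact that Modica's estimate makes such a function convex appears in Smyrnelis \cite{Smyrnelis}; see also the Hamiltonian identities of Gui \cite{Gui}. The change of unknown $u\mapsto\Psi(u)$ is classical \cite{CGS}. Sliding radial functions is the method of \cite{BCN,RRS,LS}, and barriers defined by perturbing a first integral are used, for instance, by Savin \cite{Savin}. Our contribution is the use of i) and ii) in place of the whole boundary analysis, together with a barrier that replaces the variational construction.

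\begin{remark}
The argument is two-dimensional. It does not recover the results of \cite{LS} that hold in every dimension, and it leaves open the question, raised there, of whether \eqref{hypF} can be removed.
\end{remark}

\medskip

{\bf Organization of the paper.} Section \ref{sec2} fixes the notation and proves the Modica type estimate. In Section \ref{sec3} we construct $\xi$ and prove that the complement of $\Omega$ is convex. Section \ref{sec4} determines $\sup u$ and gives $\Psi(u)\le d$. The subsolutions are constructed in Section \ref{sec5}, and the proof of Theorem \ref{main} is completed in Section \ref{sec6}.

\section{Modica type estimate}\label{sec2}

From now on the hypotheses of Theorem \ref{main} are in force. We write $u_i$, $u_{ij}$ for the derivatives of $u$, and $B_r(p)$ for the open disk of center $p$ and radius $r$. Set
\[
W=\sqrt{1+|\nabla u|^2},\qquad X=(X_1,X_2)=\frac{\nabla u}{W},\qquad G(s)=F(s)-F(0)+(1+\kappa^2)^{-1/2}.
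\]
By \eqref{hypF} and $\kappa\ne0$,
\begin{equation}\label{G}
G'=f,\qquad G\le1\ \text{ in }\R,\qquad 0<G(0)<1.
\end{equation}
Since $\nabla u$ is bounded, we can fix $m\in(0,1)$ such that $1/W>m$ in $\overline\Omega$. The function
\[
Q=\frac1W-G(u)
\]
is bounded and continuous in $\overline\Omega$. It vanishes on $\pp\Omega$, because $\nabla u=\kappa\nu$ there. Up to a sign and an additive constant, $Q$ is the $P$-function of \cite{LS}. The result of this section is the following.

\begin{proposition}\label{modica}
$Q\ge0$ in $\Omega$.
\end{proposition}

We first compute $\nabla Q$. Differentiating $1/W=\sqrt{1-|X|^2}$ and using $f(u)=-\dv X$, we get $\pp_jQ=-\nabla u\cdot\pp_jX+u_j\dv X$. That is,
\begin{equation}\label{dQ}
\pp_1Q=u_1\,\pp_2X_2-u_2\,\pp_1X_2,\qquad \pp_2Q=u_2\,\pp_1X_1-u_1\,\pp_2X_1.
\end{equation}
Where $\nabla u\ne0$, write locally $\nabla u=|\nabla u|(\cos\theta,\sin\theta)$ and define
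\[
Y=(\pp_2\theta,-\pp_1\theta)=\frac{\Delta u\,\nabla u-D^2u\,\nabla u}{|\nabla u|^2}.
\]
This is a well defined $C^1$ vector field on $\{\nabla u\neq0\}$, and $\dv Y=0$.

\begin{lemma}\label{conj}
In $\{\nabla u\ne0\}$, the fields $Y$ and $\nabla Q$ have the same zeros, and
\[
Y\cdot\nabla Q\ge m^3|\nabla u|^2|Y|^2.
\]
\end{lemma}

\begin{proof}
Rotate the axes so that $\nabla u=(q,0)$, $q>0$, at the point considered. At that point \eqref{dQ} and the definition of $Y$ give
\[
\nabla Q=q\Big(\frac{u_{22}}{W},-\frac{u_{12}}{W^3}\Big),\qquad Y=\frac1q\,(u_{22},-u_{12}).
\]
Both claims follow, since $1/W\ge1/W^3>m^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{modica}]
Fix $\delta\in(0,1)$, and let $E=\{Q<-\delta\}$ and $w=\max\{-Q-\delta,0\}$. By \eqref{G} we have $0\le w\le1$. The closure of $E$ does not meet $\pp\Omega$. On this closure $1/W\le1-\delta$, and so $|\nabla u|^2\ge\delta$.

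For $R>1$, let $\eta$ be equal to $1$ for $|x|\le R$, to $2-\log|x|/\log R$ for $R\le|x|\le R^2$, and to $0$ elsewhere. Then $\int_{\R^2}|\nabla\eta|^2=2\pi/\log R$. The function $w\eta^2$ is Lipschitz, with compact support in $\Omega\cap\{\nabla u\ne0\}$, so $\int Y\cdot\nabla(w\eta^2)=0$. With Lemma \ref{conj} this gives
\[
m^3\delta\int_E\eta^2|Y|^2\le\int_E\eta^2\,Y\cdot\nabla Q=2\int_E w\eta\,Y\cdot\nabla\eta
\le2\Big(\int_E\eta^2|Y|^2\Big)^{1/2}\Big(\frac{2\pi}{\log R}\Big)^{1/2}.
\]
Letting $R\to\infty$, we find $Y=0$ in $E$, and hence $\nabla Q=0$ in $E$. Thus $\nabla w=0$ almost everywhere in $\Omega$. Since $\Omega$ is connected and $w=0$ on $\pp\Omega$, we get $w\equiv0$. As $\delta$ is arbitrary, $Q\ge0$.
\end{proof}

\section{Convexity of the complement}\label{sec3}

Let $K=\R^2\setminus\Omega$ and $d(x)=\dist(x,K)$. In this section we prove:

\begin{proposition}\label{convex}
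The set $K$ is convex.
\end{proposition}

The proof rests on the following map, which will be used again in Section \ref{sec4}.

\begin{lemma}\label{map}
There are a map $\xi:\R^2\to\R^2$ and a constant $C_0$ such that $|\xi|\le C_0\,d$ and, for all $x\neq y$ in $\R^2$,
\begin{equation}\label{mono}
\big(\xi(y)-\xi(x)\big)\cdot e=\int_{[x,y]\cap\Omega}\Big(Q+\frac{(\nabla u\cdot e)^2}{W}\Big)\,ds,
\qquad e=\frac{y-x}{|y-x|}.
\end{equation}
\end{lemma}

\begin{proof}
The domain $\Omega$ is simply connected. Indeed, $\pp\Omega$ is connected and unbounded, so it lies outside every Jordan curve contained in $\Omega$, and the inside of such a curve is then contained in $\Omega$.

The identities \eqref{dQ} say exactly that the two forms $Q\,dx_i+X_i\,du$, $i=1,2$, are closed. Hence there is a map $\xi:\Omega\to\R^2$ with
\[
D\xi=S:=Q\,I+\frac{\nabla u\otimes\nabla u}{W}.
\]
The matrix $S$ is bounded and continuous in $\overline\Omega$, so $\xi$ extends continuously to $\overline\Omega$. If $\gamma$ is a short $C^1$ arc of $\pp\Omega$, the increment of $\xi$ along $\gamma$ is $\int S(\gamma)\gamma'$; to see this, translate $\gamma$ slightly into $\Omega$ and pass to the limit. On $\pp\Omega$ we have $Q=0$ and $\nabla u\cdot\gamma'=0$, so $S(\gamma)\gamma'=0$. Therefore $\xi$ is constant on the connected set $\pp\Omega$. We normalize this constant to be $0$ and set $\xi=0$ in $K$.

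Now integrate $D\xi\,e$ over each component of $[x,y]\cap\Omega$ and add the results. Every endpoint of a component, other than $x$ and $y$, lies on $\pp\Omega$, where $\xi=0$. Thus
\[
\xi(y)-\xi(x)=\int_{[x,y]\cap\Omega}Se\,ds.
\]
The scalar product with $e$ gives \eqref{mono}. Taking for $y$ a point of $K$ nearest to $x$ gives $|\xi|\le C_0\,d$, with $C_0=\sup|S|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $x\ne y$ be points of $K$. The left side of \eqref{mono} vanishes and $Q\ge0$, so $\nabla u\cdot e=0$ on $[x,y]\cap\Omega$. A component of this set would be a segment with endpoints on $\pp\Omega$ along which $u$ is constant, and hence zero. Since $u>0$ in $\Omega$, the set is empty.
\end{proof}

In particular, the tangent line at each point of $\pp\Omega$ supports $K$. Therefore
\begin{equation}\label{normal}
d\big(y-s\nu(y)\big)=s\qquad\text{for all }y\in\pp\Omega,\ s>0.
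\end{equation}
Conversely, every $x\in\Omega$ equals $y-d(x)\nu(y)$, where $y$ is the point of $K$ nearest to $x$. It follows that \emph{the set $\{d>R\}$ is connected for every $R>0$}, being the image of $\pp\Omega\times(R,\infty)$ under the continuous map $(y,s)\mapsto y-s\nu(y)$.

\section{The height of the solution}\label{sec4}

The main result of this section is the following consequence of the unboundedness of $\pp\Omega$.

\begin{proposition}\label{height}
$\sup_\Omega G(u)=1$.
\end{proposition}

We recall the interior gradient H\"older estimate in two variables \cite[Theorem 12.4]{GT}.

\begin{lemma}\label{holder}
Let $z\in C^2(B_1(p))$ be a bounded solution of $\sum a^{ij}z_{ij}=g$ in $B_1(p)\subset\R^2$, where $g$ is bounded and the symmetric matrix $(a^{ij})$ has its eigenvalues in $[\lambda,1]$, $\lambda>0$. Then
\[
|\nabla z(x)-\nabla z(p)|\le C\big(\sup|z|+\sup|g|\big)|x-p|^\alpha\qquad\text{for }x\in B_{1/2}(p),
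\]
where $C>0$ and $\alpha>0$ depend only on $\lambda$.
\end{lemma}

This applies to $u$ in any unit disk contained in $\Omega$, with $a^{ij}=W^{-1}\delta_{ij}-W^{-3}u_iu_j$, $\lambda=m^3$ and $g=-f(u)$. The resulting bound does not depend on the disk.

\begin{proof}[Proof of Proposition \ref{height}]
By \eqref{G} the supremum is at most $1$. Suppose that $G(u)\le1-3\delta$ in $\Omega$ for some $\delta>0$. Let $M=\sup u$, and fix $R$ so large that $(1+4M^2/R^2)^{-1/2}\ge1-\delta$. Choose an infinite sequence of points $y_k\in\pp\Omega$ at mutual distances greater than $4R+3$, and put $p_k=y_k-(R+1)\nu(y_k)$. By \eqref{normal}, $B_{R+1}(p_k)\subset\Omega$.

The function $u(x)-M|x-p_k|^2/R^2$ is positive at $p_k$ and nonpositive on $\pp B_R(p_k)$. Hence it attains its maximum over $\overline{B_R(p_k)}$ at an interior point $x_k$, and
\[
|\nabla u(x_k)|\le\frac{2M}{R},\qquad B_1(x_k)\subset\Omega,\qquad d(x_k)\le|x_k-y_k|\le2R+1.
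\]
In particular $1/W(x_k)\ge1-\delta$. By Lemma \ref{holder} there is $\rho\in(0,1/2)$, independent of $k$, such that $1/W\ge1-2\delta$ in $B_\rho(x_k)$. So $Q\ge\delta$ in $B_\rho(x_k)$.

For $k\neq l$ we have $|x_k-x_l|>1$. Since $Q\ge0$ everywhere in $\Omega$, \eqref{mono} gives
\[
|\xi(x_k)-\xi(x_l)|\ge\delta\rho.
\]
This is impossible, because the sequence $\xi(x_k)$ is bounded by $C_0(2R+1)$.
\end{proof}

Since $u$ is bounded, Proposition \ref{height} shows that $G$ takes the value $1$ somewhere in $[0,\infty)$. Let $L$ be the first such point. By \eqref{G},
\begin{equation}\label{L}
L>0,\qquad G<1\ \text{ in }[0,L),\qquad G(L)=1,\qquad f(L)=0.
\end{equation}
Define
\[
h(s)=\max\{m,G(s)\},\qquad \Psi(s)=\int_0^s\frac{h}{\sqrt{1-h^2}},\qquad 0\le s<L.
\]
The truncation at $m$ is needed only because we do not yet know that $G$ is positive. Since $G\in C^2$, \eqref{L} gives $1-h(s)\le C(L-s)^2$. Hence $\Psi$ is an increasing $C^1$ diffeomorphism from $[0,L)$ onto $[0,\infty)$.

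\begin{proposition}\label{upper}
We have $u<L$ in $\Omega$. The function $v=\Psi(u)$ is unbounded and satisfies $v\le d$ and $|\nabla v|\le1$ in $\Omega$. Moreover, $Q=0$ at every point where $|\nabla v|=1$.
\end{proposition}

\begin{proof}
Proposition \ref{modica} and the choice of $m$ give $W\,h(u)\le1$ wherever $u<L$. At such points,
\[
1-|\nabla v|^2=\frac{1-W^2h(u)^2}{1-h(u)^2}\ge0.
\]
If equality holds, then $h(u)=1/W>m$, so $h(u)=G(u)$ and $Q=0$.

Given $x\in\Omega$, move along the segment from the nearest point of $K$ to $x$. As long as $u<L$, we have $\Psi(u)\le d(x)$. Since $\Psi(s)\to\infty$ as $s\to L$, the value $L$ is never reached. Thus $u(x)<L$ and $v(x)\le d(x)$. Finally, Proposition \ref{height} and \eqref{L} force $\sup u=L$, so $v$ is unbounded.
\end{proof}

\section{Radial subsolutions in balls}\label{sec5}

In this section we perturb $\Psi$ to obtain a radial function that cannot touch $u$ from below.

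For $\eps>0$, let $t=t_\eps$ be a maximum point of $G(s)-2\eps s$ in $[0,L]$. Then $G(t)\ge1-2\eps L$, so $t\to L$ as $\eps\to0$, by \eqref{L}. Also $t\ne L$, because $f(L)=0$. We take $\eps$ so small that $t>0$. Then
\begin{equation}\label{t}
f(t)=2\eps,\qquad G(s)-G(t)\le-2\eps(t-s)\quad\text{for }0\le s\le t.
\end{equation}
For $0\le s\le t$, define
\[
h_\eps(s)=\max\big\{m,\ 1+G(s)-G(t)+\eps(t-s)\big\},\qquad
\Psi_\eps(s)=\int_0^s\frac{h_\eps}{\sqrt{1-h_\eps^2}}.
\]
We have $h_\eps(t)=1$ and, by \eqref{t}, $1-h_\eps(s)\ge\min\{1-m,\eps(t-s)\}$. Hence $\ell:=\Psi_\eps(t)$ is finite. Moreover $|h_\eps-h|\le3\eps L$ in $[0,t]$, and therefore
\begin{equation}\label{limit}
\lim_{\eps\to0}\Psi_\eps(s)=\Psi(s)\qquad\text{for each }s\in[0,L).
\end{equation}

Let $\psi=\Psi_\eps^{-1}$ in $[0,\ell]$ and $\psi=t$ in $[\ell,\infty)$. Since $h_\eps(t)=1$, the function $\psi$ is of class $C^1$, and
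\begin{equation}\label{first}
\frac{1}{\sqrt{1+\psi'^2}}=h_\eps(\psi),\qquad
\sigma:=\frac{\psi'}{\sqrt{1+\psi'^2}}=\sqrt{1-h_\eps(\psi)^2}.
\end{equation}
Where $m<h_\eps(\psi)<1$, the function $\psi$ is of class $C^2$, and differentiating \eqref{first} gives
\begin{equation}\label{ode}
\sigma'=-h_\eps'(\psi)=\eps-f(\psi).
\end{equation}
Finally, put $R=\ell+1/\eps$ and
\[
b_p(x)=\psi(R-|x-p|),\qquad x\in\overline{B_R(p)}.
\]
This $C^1$ function vanishes on $\pp B_R(p)$, equals $t$ for $|x-p|\le1/\eps$, and is smaller than $t$ elsewhere.

\begin{proposition}\label{touch}
If $d(p)>R$ and $u\ge b_p$ in $\overline{B_R(p)}$, then $u>b_p$ in $\overline{B_R(p)}$.
\end{proposition}

\begin{proof}
Suppose that $u(x_0)=b_p(x_0)$, and let $r=|x_0-p|$. The closed disk lies in $\Omega$, where $u>0$, so $r<R$. Consequently $\nabla u(x_0)=\nabla b_p(x_0)$.

\textbf{Case 1:} $r>1/\eps$. Here $h_\eps(b_p(x_0))<1$, and by \eqref{first} also $h_\eps(b_p(x_0))=1/W(x_0)>m$. So $b_p$ is of class $C^2$ near $x_0$. By \eqref{ode}, at $x_0$ we have
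\[
\dv\Big(\frac{\nabla b_p}{\sqrt{1+|\nabla b_p|^2}}\Big)=\sigma'(R-r)-\frac{\sigma(R-r)}{r}
\ge\eps-f(b_p)-\frac1r>-f(u).
\]
On the other hand, at $x_0$ the gradients agree and $D^2b_p\le D^2u$. By ellipticity the left side is at most $\dv X=-f(u)$, a contradiction.

\textbf{Case 2:} $r\le1/\eps$. Here $u(x_0)=t$, $\nabla u(x_0)=0$, and $u\ge t$ in the disk $D=\overline{B_{1/\eps}(p)}$. Choose two orthogonal unit vectors $e_1,e_2$ such that $x_0+se_i\in D$ for small $s>0$. Taylor's formula shows that the second derivatives of $u$ at $x_0$ in these directions are nonnegative, so $\Delta u(x_0)\ge0$. But at this critical point the equation reads $\Delta u(x_0)=-f(t)=-2\eps$, again a contradiction.
\end{proof}

\section{Proof of the main result: Theorem \ref{main}}\label{sec6}

We keep the notation of Section \ref{sec5}, and divide the proof into three steps.

\medskip

\textbf{Step 1.} \emph{We have $u>b_p$ in $\overline{B_R(p)}$ whenever $d(p)>R$.} The function
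\[
p\longmapsto\min_{|z|\le R}\big(u(p+z)-\psi(R-|z|)\big)
\]
is continuous on the connected set $\{d>R\}$, and it never vanishes, by Proposition \ref{touch}. So it suffices to show that it is positive at one point. By Proposition \ref{upper} there is $p$ with $v(p)>R+\Psi(t)$. Then $d(p)>R$, and $|\nabla v|\le1$ gives $v>\Psi(t)$ in $\overline{B_R(p)}$. Hence $u>t\ge b_p$ in this disk.

\medskip

\textbf{Step 2.} \emph{We have $v=d$ in $\Omega$.} Fix $x\in\Omega$, and take $\eps$ so small that $u(x)<t$. Then $d(x)\le R$, since otherwise Step 1 would give $u(x)>b_x(x)=t$. Write $x=y-d(x)\nu(y)$ with $y\in\pp\Omega$. For $R<s<R+d(x)$, the point $p=y-s\nu(y)$ satisfies $d(p)=s>R$, by \eqref{normal}, and $|x-p|=s-d(x)<R$. Step 1 gives
\[
u(x)>\psi\big(R-s+d(x)\big).
\]
Letting $s\to R$ we obtain $\psi(d(x))\le u(x)<t$, and so $d(x)\le\Psi_\eps(u(x))$. Now let $\eps\to0$. By \eqref{limit}, $d(x)\le v(x)$. The opposite inequality is in Proposition \ref{upper}.

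\medskip

\textbf{Step 3.} \emph{Conclusion.} By Step 2 and \eqref{normal}, $v$ has derivative $1$ along the normal rays, and these cover $\Omega$. Thus $|\nabla v|\equiv1$. In particular $u$ has no critical points, and $Q\equiv0$ by Proposition \ref{upper}. Lemma \ref{conj} now gives $Y\equiv0$, so the angle $\theta$ is locally constant. Hence $\nabla v=\nabla u/|\nabla u|$ is a constant unit vector $a$, and $v(x)=a\cdot x+c$ in $\Omega$ for some $c\in\R$.

This affine function is positive in $\Omega$ and vanishes on $\pp\Omega$. So $\Omega$ is a nonempty, open and relatively closed subset of the half-plane $\{a\cdot x+c>0\}$. Therefore
\[
\Omega=\{x:\ a\cdot x+c>0\},\qquad u(x)=\Psi^{-1}(a\cdot x+c),
\]
which proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Monotonicity for elliptic equations in unbounded Lipschitz domains, \emph{Comm. Pure Appl. Math.} 50 (1997), 1089--1111.

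\bibitem{CGS} L. Caffarelli, N. Garofalo and F. Seg\`ala, A gradient bound for entire solutions of quasi-linear equations and its consequences, \emph{Comm. Pure Appl. Math.} 47 (1994), 1457--1473.

\bibitem{Farina} A. Farina, One-dimensional symmetry for solutions of quasilinear equations in $\R^2$, \emph{Boll. Unione Mat. Ital. Sez. B} (8) 6 (2003), 685--692.

\bibitem{Finn} R. Finn, \emph{Equilibrium Capillary Surfaces}, Springer, New York, 1986.

\bibitem{GG} N. Ghoussoub and C. Gui, On a conjecture of De Giorgi and some related problems, \emph{Math. Ann.} 311 (1998), 481--491.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Gui} C. Gui, Hamiltonian identities for elliptic partial differential equations, \emph{J. Funct. Anal.} 254 (2008), 904--933.

\bibitem{Lai} M. Lai, Overdetermined boundary problems for maximal graphs, arXiv:2611.04132.

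\bibitem{LS} Y. Lian and P. Sicbaldi, Rigidity results for the capillary overdetermined problem, arXiv:2503.14215.

\bibitem{Modica} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{RRS} A. Ros, D. Ruiz and P. Sicbaldi, A rigidity result for overdetermined elliptic problems in the plane, \emph{Comm. Pure Appl. Math.} 70 (2017), 1223--1252.

\bibitem{RSW} D. Ruiz, P. Sicbaldi and J. Wu, Modica type estimates and curvature results for overdetermined elliptic problems, arXiv:2306.03658.

\bibitem{Savin} O. Savin, Regularity of flat level sets in phase transitions, \emph{Ann. of Math.} (2) 169 (2009), 41--78.

\bibitem{Serrin} J. Serrin, A symmetry problem in potential theory, \emph{Arch. Rational Mech. Anal.} 43 (1971), 304--318.

\bibitem{Smyrnelis} P. Smyrnelis, Gradient estimates for semilinear elliptic systems and other related results, arXiv:1401.4847.

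\bibitem{WW} K. Wang and J. Wei, On Serrin's overdetermined problem and a conjecture of Berestycki, Caffarelli and Nirenberg, arXiv:1502.04680.

\end{thebibliography}

\end{document}
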